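\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1}. \textit{#2}\ }
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\CNBW}{\mathrm{CNBW}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Eigenvalue fluctuations of random regular graphs\\ for rough test functions}
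\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear eigenvalue statistics of a random regular graph of fixed degree are known to converge
to an infinitely divisible law when the test function is analytic. The limit makes sense for
test functions with half a derivative in $L^2$, and we reach this level of regularity in the
bulk of the spectrum in three ways. For an absolutely continuous test function, the limit
theorem holds if and only if the limiting variance is finite. In the uniform model on $n$
vertices, it holds for every test function in $H^s$, $s>1/2$, smoothed on any vanishing scale
above $n^{-1+\eps}$. It holds for every test function in $H^{1/2}$ after a random affine change
of variable. The proofs expose the graph one edge at a time and follow the scattering matrix
of the unpaired half-edges.
\end{abstract}

\section{Introduction}

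\subsection{How rough can a test function be?}
Fix $d\geq3$ and put $q=d-1$. Let $A$ be the adjacency matrix of a random $d$-regular graph on
$n$ vertices from the uniform or the permutation model (see Section~\ref{sec:models}). Write
$d/\sqrt q=\lambda_1\geq\cdots\geq\lambda_n$ for the eigenvalues of $H=A/\sqrt q$, and $\rho$
for the Kesten--McKay law scaled to $[-2,2]$. We study
\[
  Y_n(f)=\sum_{i=1}^nf(\lambda_i)-n\int f\,d\rho .
\]
Define
\[
  a_k=\frac1\pi\int_0^\pi f(2\cos\theta)\cos k\theta\,d\theta,\qquad
  \sigma^2(f)=\sum_{k\geq1}2ka_k^2 .
\]
Let $C_1,C_2,\ldots$ be the limiting cycle counts, which are independent and Poisson. In the
uniform model, $2j\E C_j=q^j\1\{j\geq3\}$. In the permutation model, $2j\E C_j$ is $q^j+1$ for
odd $j$ and $q^j+q$ for even $j$. Put $\CNBW_k=\sum_{j\mid k}2jC_j$. The main fluctuation
theorem of Johnson's thesis \cite[Theorem~3.1]{Thesis}, which combines \cite{DJPP} and
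\cite{Joh}, says that $Y_n(f)$ converges in law to $\sum_{k\geq1}a_kq^{-k/2}\CNBW_k$ if $f$ is
analytic in a sufficiently large ellipse. Separating the mean, we can write this limit as
\begin{equation}\label{eq:limit}
  Y(f)=f(\lambda_1)+\frac{f(2)+f(-2)}4-\frac32a_0+\sum_{k\geq1}e_ka_k
  +\sum_{k\geq1}\frac{a_k}{q^{k/2}}\bigl(\CNBW_k-\E\CNBW_k\bigr),
\end{equation}
where $e_k=q^{-k/2}(\E\CNBW_k-q^k-1)-\1\{k\text{ even}\}$ decays exponentially. The coefficient
of $C_j$ in the last sum is $2jq^{-j/2}(a_j+O(q^{-j/2}\sup_k|a_k|))$. Thus \eqref{eq:limit}
defines an infinitely divisible random variable of finite variance as soon as
$\sigma(f)<\infty$, and
\begin{equation}\label{eq:Ybound}
  \|Y(f)\|_{L^2}\leq C\bigl(\sigma(f)+\textstyle\sup_k|a_k|+|f(\lambda_1)|+|f(2)|+|f(-2)|\bigr).
\end{equation}
By the Dirichlet principle and the conformal map $u\mapsto u+1/u$, we have
$\sigma(f)\leq C\|f\|_{H^{1/2}(\RR)}$. For $f\in L^2$ with compact support in $(-2,2)$,
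finiteness of $\sigma(f)$ is equivalent to $f\in H^{1/2}(\RR)$.

The limit therefore asks for half a derivative, and the theorem asks for analyticity. Tools
developed since the thesis close part of this gap. The eigenvalue rigidity of Huang, McKenzie
and Yau \cite{HMY} and the polynomial method of Chen, Garza-Vargas, Tropp and van Handel
\cite{CGTV} together handle functions with $1+\eps$ derivatives in $L^1$. We record this
deduction in Lemma~\ref{lem:smooth} and claim no novelty for it. Rigidity goes no further,
because it ignores cancellation between different energies. For a test function oscillating at
frequency $K$ it gives a bound of order $K$, where the expected order is $K^{1/2}$.

For Wigner matrices with smooth entry distributions, Landon and Sosoe \cite{LS} reached
$H^{1/2+\eps}$ in the bulk. For regular graphs of fixed degree, Lee \cite{Lee} recently treated
mesoscopic test functions on scales above $1/\log n$.

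\subsection{Edge exposure applied to eigenvalues}
We reveal the edges of the graph one by one and attach an infinite tree to every half-edge
that is still unpaired. The eigenvalue counting function then becomes a sum of bounded
increments. Each of them is a function of a $2\times2$ block of the scattering matrix of the
unpaired half-edges. This matrix has bounded norm, and it evolves by rank-two updates.

Tree extensions of subgraphs are central to the local laws of \cite{BHY,HY}, and scattering
matrices of graphs with leads are familiar from quantum chaos \cite{KS}. Writing a counting
function as an accumulated phase is in the spirit of Killip's work on $\beta$-ensembles
\cite{Kil}. Our concentration estimates follow Wormald's differential equation method
\cite{Wor}.

\subsection{The results of this paper}
Test functions are real-valued. We say that $f$ is \emph{regular at the edges} if, in some
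neighborhood of $\{-2,2\}$, it is absolutely continuous and
$\int|f'(x+h)-f'(x)|\,dx=O(|h|^\eps)$ for some $\eps>0$.

\begin{thm}\label{thm:ac}
Fix $d\geq3$ and consider the uniform or the permutation model. Let $f$ be absolutely
continuous and regular at the edges.
\begin{enumerate}[(i)]
\item If $\sigma(f)<\infty$, then $Y_n(f)$ converges in law to $Y(f)$.
\item If $\sigma(f)=\infty$, then $|Y_n(f)-c_n|\to\infty$ in probability for every
deterministic sequence $c_n$. In the uniform model, $Y_n(f)/\sigma_n$ converges in law to a
standard Gaussian, where $\sigma_n^2=\sum_{k\leq n}2ka_k^2$.
\end{enumerate}
\end{thm}

The next theorem drops differentiability. It shows that $\frac12+\eps$ derivatives suffice on
all scales down to almost the eigenvalue spacing. Fix $\varphi\in C_c^\infty(\RR)$ with
integral one, and let $\varphi_\eta(x)=\eta^{-1}\varphi(x/\eta)$.

\begin{thm}\label{thm:half}
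Fix $d\geq3$ and consider the uniform model. Let $f\in H^s(\RR)$ with $s>1/2$ be regular at the
edges. If $\eta_n\to0$ and $\eta_n\geq n^{-1+\eps}$ for some $\eps>0$, then
$Y_n(f*\varphi_{\eta_n})$ converges in law to $Y(f)$.
\end{thm}

The estimate behind this is Proposition~\ref{prop:high}. It gives the bound $K^{1/2}n^{o(1)}$
for every bounded test function in the bulk that oscillates at a frequency $K\leq n^{1-\eps}$.

At exactly half a derivative, a function is defined only almost everywhere, and some
averaging is necessary (see Remark~\ref{rmk:counter}). Averaging over position and scale is
enough. Write $f_{\alpha,\beta}(x)=f(\alpha x+\beta)$.

\begin{thm}\label{thm:affine}
Fix $d\geq3$ and consider the uniform or the permutation model. Let $f\in H^{1/2}(\RR)$. Let
$(\alpha,\beta)$ be independent of everything else, with a bounded density of compact support
in $(0,\infty)\times\RR$, and suppose that $f_{\alpha,\beta}$ is always supported in a fixed
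compact subset of $(-2,2)$. Then $Y_n(f_{\alpha,\beta})$ converges in law to
$Y(f_{\alpha,\beta})$.
\end{thm}

We expect that $Y_n(f)$ converges to $Y(f)$ for every $f\in H^s(\RR)$ with $s>1/2$, with no
smoothing and no extra assumption at the edges. We do not prove this. In the bulk, what remains
is to control frequencies above $n^{1-\eps}$. That calls for local eigenvalue statistics with
polynomially small errors, while the bulk universality theorems of \cite{HHW,OAI} are
qualitative.

Section~\ref{sec:scatter} constructs the scattering matrix and estimates it.
Section~\ref{sec:ac} treats absolutely continuous functions, and Section~\ref{sec:decor} shows
that different energies decorrelate. The three theorems are proved in Section~\ref{sec:proofs}.

\subsection{Models of random regular graphs}\label{sec:models}
The \emph{uniform model} is the uniform distribution on simple $d$-regular graphs. In the
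\emph{permutation model}, $d$ is even and $A$ is the sum of $d/2$ independent uniform
permutation matrices and their transposes. We work in the \emph{pairing model} unless we say
otherwise. There each vertex carries $d$ half-edges, and the $N=dn$ half-edges are paired
uniformly at random. A loop adds $2$ to the diagonal of $A$. Put
\[
  \Nn(x)=\#\{i\colon\lambda_i>x\}-n\rho((x,\infty)),
\]
so that $Y_n(f)=\int\Nn f'$ for absolutely continuous $f$. Fix a compact interval
$\Bb\subset(-2,2)$. We use the following known facts.
\begin{enumerate}[(F1)]
\item Events whose probability vanishes in the pairing model also have vanishing probability in
the uniform model \cite{Bol} and in the permutation model \cite{GJKW}. For polynomials $f$, the
limit theorem holds in the pairing model as well, with $2j\E C_j=q^j$ for all $j$ \cite{Bol}.
\item The pairing and uniform models can be coupled so that the number of edges in which they
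differ is bounded in probability \cite{Jan}. By interlacing, so is the uniform distance between
the two functions $\Nn$.
\item For each $\eps>0$, we have $\sup_x|\Nn(x)|\leq n^\eps$ with high probability. This follows
from \cite[Theorem~1.1]{HMY} in the uniform model, and then from (F2) in the pairing model. In
the uniform and permutation models, $\max(\lambda_2,|\lambda_n|)\to2$ in probability
\cite{Fri}.
\item In the uniform model, with high probability, every unit eigenvector has entries at most
$n^{-1/2}(\log n)^C$ \cite[Theorem~1.4]{HY}. Moreover, for each $\eps>0$ there is $c_0>0$ such
that with high probability the following holds for all $z$ with $\Re z\in\Bb$ and
$N^{-1+\eps}\leq|\Im z|\leq1$. Each entry $(z-H)^{-1}_{xy}$ is within $N^{-c_0}$ of the same
entry for the graph obtained from the ball of radius $c\log n$ around $\{x,y\}$ by attaching
infinite trees to its boundary \cite[Theorem~4.2]{HY}. Here $c$ is a small constant.
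\end{enumerate}
Constants, including those implied by $\lesssim$ and $\asymp$, may depend on $d$, on $\Bb$ and
on fixed exponents. The norm $\|\cdot\|$ of a matrix is its operator norm.

\section{The scattering matrix of a partially exposed graph}\label{sec:scatter}

\subsection{Preliminaries}
We index time by the number $M=N,N-2,\ldots$ of unpaired half-edges. At time $M$ we choose a
uniform ordered pair $e=(a,b)$ of distinct unpaired half-edges and join them. We write $r$ for
the set of the other $M-2$, and $\av{\cdot}$ for the average over $(a,b)$ given the past.

Let $A_M$ be the adjacency matrix of the edges exposed so far, and let $B$ be the $n\times M$
incidence matrix between vertices and unpaired half-edges. Let $P=\1\1^T/n$. For $u$ in the
upper half of the unit disc, $z=u+1/u$ lies in the lower half-plane. Define
\[
  Q_M=z(I-P)+\lambda_1P-\frac{A_M}{\sqrt q}-\frac uqBB^T,\qquad
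  R=\frac1qB^TQ_M^{-1}B,\qquad S=S_M(u)=\frac{(q-u^2)R-u}{\sqrt q}.
\]
The last term of $Q_M$ accounts for the attached trees. For $M\geq2$, the matrix
$\Im Q_M=\Im z\,(I-P)-q^{-1}\Im u\,BB^T$ is negative definite, so $Q_M$ is invertible and has a
principal logarithm. Set
\[
  L_M=\tr\log Q_M-n\log\Bigl(\frac1u-\frac uq\Bigr)+\frac{N-M}2\log\Bigl(1-\frac{u^2}q\Bigr),
\]
and define $L_0$ by the same formula with $z-H$ in place of $Q_0$.

We mostly use boundary values at $u=e^{i\theta}$, where $\theta\in(0,\pi)$ and
$2\cos\theta\in\Bb$. We always omit the finitely many $\theta$ at which $z-H$ or some $Q_M$,
$M\geq2$, is singular for some outcome. We also put $S(\bar u)=\overline{S(u)}$. Finally, let
\[
  J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad s=S_{ee},\quad
  \omega=\det(I-Js)=(1-S_{ab})^2-S_{aa}S_{bb},\quad \nu=|S_{ab}|+|S_{aa}S_{bb}| .
\]
We call a step \emph{regular} if $\nu\leq1/4$.

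\begin{lem}\label{lem:algebra}
\begin{enumerate}[(a)]
\item The matrix $S$ is symmetric and $S\1=\1$. The matrix $U=I+2i(\Im u)R$ is a contraction,
and it is unitary if $|u|=1$. In particular, $\|S\|\lesssim1/\Im u$. Initially,
$S_N=uq^{-1/2}(B^TB-I)+(1-u\sqrt q)\1\1^T/N$.
\item For $M\geq4$, we have $S_{M-2}=S_{rr}+\Delta$, where $\Delta=S_{re}(J-s)^{-1}S_{er}$.
\item For $M\geq4$, the increment $\ell_M=L_{M-2}-L_M$ is a logarithm of $\omega$ with
$|\Im\ell_M|\leq2\pi$. On a regular step it is the principal one. At $u=e^{i\theta}$,
\begin{equation}\label{eq:phase}
  -\pi\Nn(2\cos\theta)=\Im L_0=\sum_{M\geq4}\Im\ell_M+O(1).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Since $A_M\1=d\1-B\1$, we have $Q_M\1=q^{-1}(\sqrt q-u)B\1$. Thus $R\1=(\sqrt q-u)^{-1}\1$ and
$S\1=\1$. The formula for $\Im Q_M$ gives $\Im R\geq(\Im u)R^*R$, with equality if $|u|=1$, and
this is the claim about $U$. The formula for $S_N$ holds because $Q_N=1/u-u/q$ on $\1^\perp$.

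Next, $Q_{M-2}=Q_M+q^{-1}B_e(u-\sqrt qJ)B_e^T$, where $B_e$ consists of the columns $a$ and $b$.
Using only $J^2=I$, we find
\begin{equation}\label{eq:factor}
  I+(u-\sqrt qJ)R_{ee}=(I+uJ/\sqrt q)^{-1}(I-Js).
\end{equation}
The Woodbury formula now gives (b), and taking determinants gives $e^{\ell_M}=\omega$.

To identify the branch, note that $\tr\log Q_{M-2}-\tr\log Q_M$ is obtained by continuing the
logarithm of $\det(I+\tau(u-\sqrt qJ)W)$ along $\tau\in[0,1]$, with $W=R_{ee}$. This determinant
has no zeros for $W$ in the open convex set $\{\|I+2i(\Im u)W\|<1\}$, since there
$\Im W^{-1}<-\Im u$. The set contains $uI/(q-u^2)$, which corresponds to $s=0$, and its closure
contains $R_{ee}$. At $s=0$ the continuation gives $-\log(1-u^2/q)$. Deforming the path, we see
that $\ell_M$ is the continuation of $\log\det(I-\tau Js)$ along $\tau\in[0,1]$. This
determinant is quadratic in $\tau$, so its argument changes by at most $2\pi$. On a regular
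step it stays in the right half-plane.

The integral of $2\cos k\theta$ against $\rho$ is $-(d-2)q^{-k/2}$ for even $k\geq2$ and zero
for odd $k$. Hence $\int\log(z-x)\,d\rho=-\log u-(d/2-1)\log(1-u^2/q)$, so that
$L_0=\tr\log(z-H)-n\int\log(z-x)\,d\rho$. This gives the first equality in \eqref{eq:phase}.
For the second, $\Im L_N=O(1)$ by inspection. Also $\Im(L_0-L_2)=O(1)$, because the determinant
is a nonvanishing polynomial of degree at most three along the segment from $Q_2$ to $z-H$.
\end{proof}

In the bulk, then, $\|S\|\lesssim1$ at all times. The matrix $\Delta$ has rank at most two and
bounded norm, however small $\omega$ may be. With $v=S_{ra}$ and $w=S_{rb}$,
\begin{equation}\label{eq:update}
  \omega\Delta=(1-S_{ab})(vw^T+wv^T)+S_{bb}vv^T+S_{aa}ww^T .
\end{equation}
Since $1=(2-\omega)\omega+(1-\omega)^2$ and $|1-\omega|\lesssim\nu$, at every step
\begin{equation}\label{eq:update2}
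  \Delta=(1+O(\nu))(vw^T+wv^T)+(1+O(\nu))(S_{bb}vv^T+S_{aa}ww^T)+O(\nu^2)\Delta .
\end{equation}
We also note that if $W$ and $W'$ have bounded norm, $W'$ has bounded rank, and $p\geq3$, then
\begin{equation}\label{eq:lip}
  \sum_{i,j}\bigl||W_{ij}+W'_{ij}|^p-|W_{ij}|^p\bigr|
  \lesssim\sum_{i,j}\bigl(|W_{ij}|^2+|W'_{ij}|^2\bigr)|W'_{ij}|\lesssim\|W'\| .
\end{equation}
Indeed, the matrix with entries $|W_{ij}|^2+|W'_{ij}|^2$ has bounded row and column sums, and
hence bounded norm.

\subsection{Concentration}
Define
\[
  T=\tr S,\qquad D=\sum_i|S_{ii}|^2,\qquad Z=\sum_{i,j}|S_{ij}|^4,\qquad
  X(u,u')=\tr S(u)S(u').
\]

\begin{prop}\label{prop:conc}
Fix $0<\gamma\leq1/20$. For each $M$ and all $\theta,\theta'$, the following hold with
probability at least $1-Ce^{-M^c}$, for all $u,u'\in\{e^{\pm i\theta},e^{\pm i\theta'}\}$:
\[
  D,|T|\leq M^\gamma,\qquad Z\lesssim\frac{M^2}N+M^{3/4},\qquad
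  \Bigl|X(u,u')-\frac{M^2}{M+N\kappa}\Bigr|\lesssim M^{3/4},\quad\text{where }
  \kappa=\frac1{uu'}-1 .
\]
\end{prop}
Observe that $|M+N\kappa|\asymp M+N|1-uu'|$. It will matter that the errors depend on $M$ and
not on $N$. We start with a martingale lemma.

\begin{lem}\label{lem:mart}
Fix $0<\beta<\beta'<1\leq m$. Let $M_0\leq M_1$, and put $h_M=\min(M,M_1)$ and
$t_M=M^{-1}(h_M/M)^{1/4}+N^{-1}$. Suppose that an adapted process satisfies $|\xi_N|\lesssim1$
and $\xi_{M-2}=(1-\alpha_M)\xi_M+\zeta_M$ for $M>M_0$, where the $\alpha_M$ are deterministic
and $|\prod_{L>M}(1-\alpha_L)|\asymp(h_M/h_N)^m$. Suppose that before some stopping time,
\[
  |\zeta_M|\lesssim1,\qquad|\av{\zeta_M}|\lesssim h_M^\beta t_M,\qquad
  \av{|\zeta_M|^2}\lesssim h_M^{2\beta}t_M .
\]
Then with probability at least $1-Ce^{-M_0^c}$, we have $|\xi_M|\leq h_M^{\beta'}$ for all
$M\geq M_0$ up to and including the stopping time. If $\xi_M\geq0$ and $\alpha_M<1$, an upper
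bound on $\av{\zeta_M}$ suffices.
\end{lem}
\begin{proof}
Dividing by the product, we have $|\xi_M|\asymp h_M^m|\xi_Nh_N^{-m}+\sum_{L>M}b_L\zeta_L|$ with
deterministic $|b_L|\asymp h_L^{-m}$. Fix a dyadic $h\geq M_0/2$ and consider the stopped sum
over those $L$ with $h_L\geq h$. Its total drift is $O(h^{\beta-m})$, its total conditional
variance is $O(h^{2\beta-2m})$, and its jumps are $O(h^{-m})$. By Freedman's maximal inequality
\cite{Fre}, the probability that some partial sum exceeds $ch^{\beta'-m}$ is at most
$C\exp(-c'h^{\beta'-\beta})$. Now sum over $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Call the time in the statement $M_0$. We may assume it is large. Let
$\widehat X=M^2/(M+N\kappa)$ and $\widehat Z=M^2/(M+N(q-1))$. We stop when one of
\[
  D\leq M^\gamma,\quad|T|\leq M^\gamma,\quad|Z-\widehat Z|\leq M^{3/4},\quad
  |X-\widehat X|\leq M^{3/4}
\]
first fails for some $u,u'\in\{e^{i\theta},e^{i\theta'}\}$. For these parameters,
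$|M+N\kappa|\asymp N$. Before stopping,
\begin{equation}\label{eq:basic}
  \av{\|s\|^2}\lesssim M^{\gamma-1},\qquad\av{\nu^2}\lesssim M^{-1},\qquad
  \av{\1\{\nu>1/4\}}\lesssim\frac{Z+D^2}{M^2}\lesssim N^{-1}+M^{-5/4}.
\end{equation}
We often use that $\av{|W_{ab}|^2}\lesssim M^{-2}\|W\|_\HS^2$ for any matrix $W$. Primes on
$S,s,v,w,\Delta$ and $R$ refer to the parameter $u'$.

\step{1}{The quantities $X$ and $Z$.}
Let $F$ be either of these double sums, and let $F_a$ be the contribution of row $a$. We claim
that
\begin{equation}\label{eq:riccati}
  F_{M-2}=F-2F_a-2F_b+2F_aF_b+\text{error},\qquad
  \av{|\text{error}|}\lesssim M^{\gamma-1/2},
\end{equation}
with a bounded error. Deleting the rows and columns in $e$ gives $-2F_a-2F_b$, up to
$O(\|s\|+\|s'\|)$. At the same cost, by \eqref{eq:update2} and \eqref{eq:lip}, we may replace
$\Delta$ by $vw^T+wv^T$ and then $v,w$ by the full columns of $S$, and likewise for $\Delta'$.

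For $X$, the remaining terms are
\[
  2(SS'S)_{ab}+2(S'SS')_{ab}+2(SS')_{ab}(SS')_{ba}+2F_aF_b,
\]
which proves the claim. For $Z$, the term linear in $vw^T+wv^T$ is $8\Re(S\Theta S)_{ab}$, where
$\Theta_{ij}=|S_{ij}|^2\overline{S_{ij}}$ has bounded norm. The term of degree four gives
$2F_aF_b$ and some cross terms. These, and the terms of degrees two and three, are at most a
constant times
\[
  \sum_{i,j}|S_{ij}||v_i|^2|w_j|^2+\sum_i\bigl(|v_i|^2|w_i|+|w_i|^2|v_i|\bigr).
\]
The average of this is $O(M^{-1/2})$, as the rows of $S$ are bounded in $\ell^2$. This proves
\eqref{eq:riccati}.

Hence $\av{F_{M-2}}=F-4F/M+2F^2/M^2+O(M^{\gamma-1/2})$. The function $\widehat F$ satisfies the
same recursion, and $F_N=\widehat F_N+O(1)$. Lemma~\ref{lem:mart} applies to $F-\widehat F$ with
$\alpha_M=4/M-4\widehat F/M^2=4/M+O(1/N)$ and $M_1=N$, $m=2$, $\beta=0.7$, $\beta'=3/4$.

\step{2}{The quantities $T$ and $D$.}
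Let $\Theta$ be a bounded diagonal matrix and put $W=S\Theta S$. By \eqref{eq:update2},
\[
  \sum_{i\in r}\Theta_{ii}\Delta_{ii}=2W_{ab}+S_{bb}W_{aa}+S_{aa}W_{bb}
  +O\bigl(\nu(|W_{ab}|+\|s\|)\bigr).
\]
This is bounded, its mean is $2T\tr W/M^2+O(M^{\gamma/2-1})$, and its mean square is
$O(M^{\gamma-1})$. Taking $\Theta=I$ gives
\[
  \av{T_{M-2}}=\bigl(1-2/M+2\widehat X(u,u)/M^2\bigr)T+O(M^{\gamma/2-1}).
\]
For $D$, take $\Theta_{ii}=\overline{S_{ii}}$, so that $|\tr W|\lesssim\sqrt{DM}$. We also have
\[
  \sum_i|\Delta_{ii}|^2\lesssim\sum_i|v_iw_i|^2+|S_{bb}|^2Z_a+|S_{aa}|^2Z_b+\nu^2,
\]
which is bounded and has mean $O(M^{-1}+DZ/M^2)$. Thus
$\av{D_{M-2}}\leq(1-2/M+C/N)D+CM^{\gamma/2-1}$. Lemma~\ref{lem:mart} applies to $T$ and $D$
with $M_1=N$, $m=1$, $\beta=\gamma/2$, $\beta'=\gamma$. Together with Step~1, this shows that we
stop by time $M_0$ with probability at most $Ce^{-M_0^c}$.

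\step{3}{The quantity $X$ for $u=e^{i\theta}$ and $u'=e^{-i\theta'}$.}
When $\theta$ is close to $\theta'$, the early errors in \eqref{eq:riccati} do not decay, and we
use a conservation law. Put
\[
  \Ee=I-SS'+c_*(S-S'),\qquad c_*=\frac{q-uu'}{\sqrt q\,(u-u')},\qquad y=\tr\Ee,\qquad
  \widehat y=M-\widehat X=\frac{MN\kappa}{M+N\kappa}.
\]
Let $M_1=\max(M_0,N|\theta-\theta'|)$ and $h=\min(M,M_1)$, so that $|\widehat y|\lesssim h$. We
now stop also when $|y-\widehat y|>h^{3/4}$. Direct substitution gives
\[
  -\frac{q(u-u')^2}{(q-u^2)(q-u'^2)}\,\Ee=I-\bigl(I+(u-u')R\bigr)\bigl(I-(u-u')R'\bigr).
\]
In norm, the right side is within $O(|\theta-\theta'|)$ of $I-\widetilde U$, where
$\widetilde U=U(e^{i\theta})U(e^{i\theta'})^*$ is unitary. Since
$\|I-\widetilde U\|_\HS^2=2\Re\tr(I-\widetilde U)$, before stopping we have
$\|\Ee\|_\HS^2\lesssim|y|+M|\theta-\theta'|\lesssim h$.

Let
\[
  \Lambda=(J-s)^{-1}=\frac1\omega\begin{pmatrix}S_{bb}&1-S_{ab}\\1-S_{ab}&S_{aa}\end{pmatrix},
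  \qquad\Psi=\begin{pmatrix}I\\ \Lambda S_{er}\end{pmatrix},\qquad\text{so that}\quad
  S\Psi=\begin{pmatrix}S_{M-2}\\ J\Lambda S_{er}\end{pmatrix},
\]
and define $\Lambda',\Psi'$ likewise. It follows that $\Ee_{M-2}=\Psi^T\Ee\Psi'$. Taking traces
and substituting $S'S=I+c_*(S-S')-\Ee^T$ gives the exact identity
\begin{equation}\label{eq:flux}
  y_{M-2}-y=\tr\Lambda(\Ee S+c_*\Ee)_{ee}+\tr\Lambda'(S'\Ee-c_*\Ee)_{ee}
  -\tr\bigl(\Ee_{ee}\Lambda'\Ee_{ee}^T\Lambda\bigr).
\end{equation}
The left side is bounded. By \eqref{eq:basic}, steps that are irregular for $u$ or $u'$
therefore contribute $O(N^{-1}+M^{-5/4})$ to its mean and mean square, and to those of the
polynomials that approximate it below.

On a regular step, each of the first two terms has the form $\tr\Lambda W_{ee}$, where
$\|W\|_\HS^2\lesssim h$ and $\1^TW\1=0$. It equals $W_{ab}+W_{ba}+S_{bb}W_{aa}+S_{aa}W_{bb}$,
with each summand multiplied by $1+O(\nu)$. Each summand has mean square $O(hM^{\gamma-2})$.
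Since $|\tr W|\lesssim\sqrt{hM}$ and $|T|\leq M^\gamma$, the mean of the term is
$O(h^{1/2}M^{\gamma-3/2})$. The last trace in \eqref{eq:flux} is
\[
  2\Ee_{aa}\Ee_{bb}\bigl(1+O(\nu(u)+\nu(u'))\bigr)
  +O\bigl(|\Ee_{aa}^2S_{bb}|+|\Ee_{bb}^2S_{aa}|+(|\Ee_{ab}|+|\Ee_{ba}|)\|\Ee_{ee}\|\bigr).
\]
It has mean $2y^2/M^2+O(hM^{\gamma-3/2})$ and mean square $O(h^2M^{-2}+hM^{\gamma-2})$.

On the other hand, $\widehat y_{M-2}-\widehat y=-2\widehat y^2/M^2+O(h^2M^{-3})$ and
$y_N=\widehat y_N+O(1)$. Put $\alpha_M=4\widehat y/M^2$. If $\theta\neq\theta'$, then
$1-\alpha_M=(\widehat y_{M-2}/\widehat y_M)^2(1+O(M^{-2}))$. In all cases the products are of
order $(h_M/h_N)^2$. The term $(y-\widehat y)^2/M^2$ is at most $h^{3/2}M^{-2}$. Hence
Lemma~\ref{lem:mart} applies to $y-\widehat y$ with $m=2$, $\beta=0.7$, $\beta'=3/4$. At time
$M_0$ we have $h=M_0$ and $X=M_0-y+O(M_0^\gamma)$, which gives the bound on $X$. The remaining
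cases follow by conjugation.
\end{proof}

\section{Absolutely continuous test functions}\label{sec:ac}

\begin{prop}\label{prop:ac}
Let $f$ be absolutely continuous and supported in $\Bb$. Then
\[
  \E Y_n(f)^2\lesssim\sigma^2(f)+\|f'\|_1^2 .
\]
If $\sigma(f)=\infty$, then $Y_n(f)/\sigma_n$ converges in law to a standard Gaussian.
\end{prop}
\begin{proof}
\step{1}{The counting function is a martingale up to a bounded error.}
By Lemma~\ref{lem:algebra}(c), at every step $\Im\ell_M=-2\Im S_{ab}+\zeta_M$, where
\[
  \zeta_M=-\Im(S_{ab}^2+S_{aa}S_{bb})+O\bigl(|S_{ab}|^3+\nu|S_{aa}S_{bb}|\bigr).
\]
On the event in Proposition~\ref{prop:conc},
\begin{gather*}
  |\av{S_{ab}^2}|+|\av{S_{aa}S_{bb}}|+\av{\nu|S_{aa}S_{bb}|}+|\Im\av{S_{ab}}|+\av{\zeta_M^2}
  \lesssim N^{-1}+M^{-5/4},\\
  \av{|S_{ab}|^3}\lesssim M^{-2}\sqrt{MZ}\lesssim(MN)^{-1/2}+M^{-9/8}.
\end{gather*}
Here we used $\av{S_{ab}}=(M-T)/(M(M-1))$. These bounds have bounded sums over $M$, and off the
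event the left sides are $O(1)$. Split $\sum\zeta_M$ into a martingale and its compensator.
Then \eqref{eq:phase} gives, uniformly in $\theta$,
\[
  \Bigl\|\pi\Nn(2\cos\theta)-2\sum_{M\geq4}\Im\bigl(S_{ab}-\av{S_{ab}}\bigr)\Bigr\|_{L^2}
  \lesssim1 .
\]
With $F(\theta)=f(2\cos\theta)$, it follows that $Y_n(f)$ is within $O(\|f'\|_1)$ in $L^2$ of
$\sum_Mm_M$, where
\[
  m_M=-\frac2\pi\int_0^\pi F'(\theta)\Im\bigl(S_{ab}-\av{S_{ab}}\bigr)\,d\theta .
\]
These are martingale differences, and they are $O(\|f'\|_1)$.

\step{2}{The conditional variance.}
On the event in Proposition~\ref{prop:conc},
\[
  \av{S_{ab}(u)S_{ab}(u')}=\frac1{M+N\kappa}+O(M^{-5/4})
  =\frac1N\sum_{k\geq1}\Bigl(1-\frac MN\Bigr)^{k-1}(uu')^k+O(M^{-5/4}).
\]
Since $\int_0^\pi F'\sin k\theta\,d\theta=-\pi ka_k$, Fubini's theorem gives
\[
  \E\Bigl|\sum_M\av{m_M^2}-\sum_{k\geq1}2k^2a_k^2b_k\Bigr|\lesssim\|f'\|_1^2,\qquad
  b_k=\frac2N\sum_{M\geq4}\Bigl(1-\frac MN\Bigr)^{k-1}.
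\]
Comparison with an integral shows that $1/k-4/N\leq b_k\leq k^{-1}e^{-2k/N}$. As
$k|a_k|\lesssim\|f'\|_1$, the sum over $k$ is $\sigma_n^2+O(\|f'\|_1^2)$. This proves the first
claim. The second follows from the martingale central limit theorem.
\end{proof}

\section{Decorrelation of different energies}\label{sec:decor}
The bounded error in the last proof is affordable only because $f'$ is integrable. For rougher
functions we must show that it, too, cancels between different energies.

Fix a small $\delta>0$. Throughout this section $M\geq N^\delta$. We write $\xi\prec\xi'$ if
$|\xi|\lesssim N^\eps\xi'$ for every $\eps>0$. For random $\xi$, we allow an exceptional event
whose probability is smaller than every power of $N$. Thus $D,T\prec1$.

Let $S^\circ=S-\1\1^T/M$, whose row sums are zero. A \emph{diagram} $\Gamma$ is a nonempty finite
multigraph without isolated vertices, loops allowed, in which each edge carries one of the two
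matrices $S^\circ(e^{i\theta})$ and $S^\circ(e^{-i\theta'})$. Label its vertices by distinct,
uniformly random half-edges that are unpaired at time $M$. Let $a(\Gamma,M)$ be the expectation
of the product of the matrix entries given by its edges.

\begin{prop}\label{prop:decor}
If $\Gamma$ is a fixed diagram with $V$ vertices, then uniformly in $M\geq N^\delta$, $\theta$
and $\theta'$,
\[
  a(\Gamma,M)\prec\frac{M^{1-\lceil V/2\rceil}}{M+N^{1-\delta}|\theta-\theta'|}.
\]
\end{prop}

We need two lemmas. The first says that large entries of $S$ are about as rare as short paths.

\begin{lem}\label{lem:heavy}
For fixed $p\geq20/\delta$, we have $\E\av{(\nu+M^{-1})^p}\prec N^{-1}$.
\end{lem}
\begin{proof}
Let $\mu$ be the average of $|S_{ij}|^p$ over $i\neq j$, and let $\mu'$ be the average of
$|S_{ii}|^p$. We work on the event in Proposition~\ref{prop:conc}, where
$\mu\lesssim N^{-1}+M^{-5/4}$ and $\mu'\lesssim M^{\gamma-1}$. Let $\widetilde\Delta$ equal
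$\Delta$ on regular steps and zero otherwise. By \eqref{eq:update},
\[
  \widetilde\Delta_{ij}=(1+O(\nu))(S_{ia}S_{jb}+S_{ib}S_{ja})
  +O\bigl(|S_{bb}S_{ia}S_{ja}|+|S_{aa}S_{ib}S_{jb}|\bigr).
\]
Fix $i,j$, possibly equal, and average over $a,b\notin\{i,j\}$. Since $S\1=\1$, we get
$|\av{\widetilde\Delta_{ij}}|\lesssim M^{\gamma-3/2}$ and
$\av{|\widetilde\Delta_{ij}|^2}\lesssim M^{\gamma-2}$. Apply Taylor's theorem, distinguishing
whether $|S_{ij}|\geq M^{-1/4}$, to get
\[
  \av{|S_{ij}+\widetilde\Delta_{ij}|^p}\leq(1+CM^{-9/8})|S_{ij}|^p+CM^{-p/4}
  +C\av{|\widetilde\Delta_{ij}|^p}.
\]
The average of the last term is $O(\mu^2+\mu\mu'/M)$ over $i\neq j$, and $O(\mu/M+\mu\mu')$ over
$i=j$. An irregular step has probability $O(\mu+\mu'^2)$. By \eqref{eq:lip}, its matrix $\Delta$
changes $\mu$ by $O(M^{-2})$ and $\mu'$ by $O(M^{-1})$. Altogether, $\xi=\mu+\mu'/\log N$
satisfies
\[
  \av{\xi_{M-2}}\leq\Bigl(1+\frac CN+\frac C{M^{9/8}}+\frac C{M\log N}\Bigr)\xi+CM^{-p/4}.
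\]
The product of these factors is bounded and $\xi_N\lesssim1/N$. Hence $\E\xi_M\lesssim1/N$, and
the lemma follows from $\av{\nu^p}\lesssim\mu+\mu'$.
\end{proof}

The second lemma rests on a theorem of Mingo and Speicher \cite{MS}. Put an $M\times M$ matrix
on each edge of a connected multigraph, and sum the product of entries over all labelings of
the vertices. Their theorem bounds the sum by $M^\ell$ times the product of the norms. Here
$\ell=1$ if the multigraph has no bridge. Otherwise $\ell$ is half the number of leaves in the
tree of its two-edge-connected components.

\begin{lem}\label{lem:graphs}
Consider a fixed multigraph with $V$ vertices, none of them isolated.
\begin{enumerate}[(a)]
\item Suppose that each edge carries an $M\times M$ matrix $W$ with $\|W\|\lesssim1$ and
$|\tr W|+\sum_i|W_{ii}|^2\prec1$. Then the sum over injective labelings is
$\prec M^{\lfloor V/2\rfloor}$.
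\item For a diagram, if $N^\delta\leq M\leq N^{1-\delta}|\theta-\theta'|$, then this sum is
$\prec(M^{1/2}N^{-\delta/16})^V$.
\end{enumerate}
\end{lem}
\begin{proof}
By inclusion--exclusion, the injective sum is a fixed linear combination of unrestricted sums
for quotients of the multigraph. Both bounds increase with $V$, and unrestricted sums factor over
components. It is therefore enough to treat unrestricted sums for connected multigraphs.

If $V=1$, the sum is $\prec1$. If $V\geq2$, then $\ell\leq\lfloor V/2\rfloor$. This proves (a).

For (b), Proposition~\ref{prop:conc} gives $X,Z\prec MN^{-\delta/4}$ for all
$u,u'\in\{e^{i\theta},e^{-i\theta'}\}$. Let $V=2$. If there is a loop, the sum is
$\prec M^{1/2}$, because entrywise products of matrices of bounded norm have bounded norm. If
not, the sum is zero for one edge, $X-1$ for two edges, and $\prec MN^{-\delta/8}$ for three or
more, since $\sum|S_{ij}|^3\lesssim\sqrt{MZ}$.

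Now let $V\geq3$. Call a vertex pendant if it lies on exactly one edge that is not a loop. If a
pendant vertex has no loop, the sum is zero. Otherwise, summing over its label leaves at its
neighbor a vector of $\ell^2$ norm $\prec1$, which we regard as a diagonal matrix on a loop.
Repeat this until no pendant vertex is left. Every leaf of the tree of two-edge-connected
components then contains at least two vertices, so $\ell\leq\max(1,V/4)\leq V/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decor}]
Let $M_1$ be the largest even integer not exceeding $N^{1-\delta}|\theta-\theta'|$.
Lemma~\ref{lem:graphs}(a) gives $a(\Gamma,M)\prec M^{-\lceil V/2\rceil}$, which is the claim for
$M\geq M_1$. We now assume $M\leq M_1$.

\step{1}{Two recursions.}
Suppose that $\Gamma$ has a vertex of degree one. Summing over its label and using
$S^\circ\1=0$ gives
\begin{equation}\label{eq:leaf}
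  |a(\Gamma,M)|\lesssim M^{-1}\sum_{\Gamma'}|a(\Gamma',M)|,
\end{equation}
with a finite sum over diagrams with $V-1$ vertices.

Suppose instead that all degrees are at least two. When $S^\circ=0$, the value of $\omega$ is
$\omega_0=1-2/M$. Put $\vartheta=1-\omega/\omega_0$, so that $|\vartheta|\lesssim\nu+M^{-1}$.
With $p$ as in Lemma~\ref{lem:heavy}, write
\[
  S^\circ_{M-2}=S^\circ_{rr}+\Bigl(\frac{\omega\Delta}{\omega_0}\sum_{j<p}\vartheta^j
  -\frac{2\,\1\1^T}{M(M-2)}\Bigr)+\vartheta^p\Delta .
\]
Insert this on every edge of $\Gamma$ and expand. The second and third summands have bounded
rank and norm. By Lemmas~\ref{lem:graphs}(a) and~\ref{lem:heavy}, the terms that contain the
third summand contribute $\prec M^{-\lceil V/2\rceil}N^{-1}$ to $a(\Gamma,M-2)$.

In the second summand, use \eqref{eq:update} and substitute $S_{ij}=S^\circ_{ij}+1/M$. The result
is a polynomial in the entries of $S^\circ$ without constant term. The labels of $\Gamma$
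together with $a,b$ are $V+2$ distinct uniform half-edges, so each monomial in the expansion is
a diagram at time $M$. Consider one that uses the second summand, and suppose it has $V+2-k$
vertices. Before the substitution, each vertex of $\Gamma$ had its original degree, and both $a$
and $b$ occurred. Afterwards at least one of $a,b$ still occurs. So at least $2k-1$ ends of
edges were lost, and at least $k$ entries were replaced by $1/M$. Therefore
\begin{equation}\label{eq:hier}
  a(\Gamma,M-2)-a(\Gamma,M)\prec M^{-\lceil V/2\rceil}N^{-1}
  +\sum_{k\geq0}M^{-k}\sum_{\Gamma'}|a(\Gamma',M)|,
\end{equation}
where the inner sum is finite and runs over diagrams with $V+2-k$ vertices.

\step{2}{Iteration.}
Let $c=\delta/16$. We show by induction on $j\geq0$ that for every diagram and for
$N^\delta\leq M\leq M_1$,
\begin{equation}\label{eq:induct}
  a(\Gamma,M)\prec M^{1-\lceil V/2\rceil}M_1^{-1}+M^{-V/2}N^{-c(V+j)}.
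\end{equation}
The case $j=0$ is Lemma~\ref{lem:graphs}(b). Assume \eqref{eq:induct} for $j$. If $\Gamma$ has a
vertex of degree one, then \eqref{eq:leaf} gives it for $j+1$, because $M^{-1/2}\leq N^{-2c}$.
Otherwise, the right side of \eqref{eq:hier} is
\[
  \prec M^{-\lceil V/2\rceil}M_1^{-1}+M^{-V/2-1}N^{-c(V+2+j)} .
\]
Sum this over the times from $M_1$ to $M$, starting from
$a(\Gamma,M_1)\prec M_1^{-\lceil V/2\rceil}$, to get \eqref{eq:induct} for $j+1$. For a
sufficiently large fixed $j$, the second term in \eqref{eq:induct} is smaller than the first.
\end{proof}

\section{Proof of the fluctuation results}\label{sec:proofs}
Let $g=\sum_Kg_K$, with $K=1,2,4,\ldots$, be a smooth Littlewood--Paley decomposition on $\RR$.
The Fourier transform of $g_K$ is supported in $\{|\xi|\leq2K\}$, and for $K>1$ also in
$\{|\xi|\geq K/2\}$.

\subsection{Low frequencies}
Put $\|g\|_{(\eps)}=\sup_KK^{1+\eps}\|g_K\|_1$. By Bernstein's inequality, this dominates
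$\|g\|_\infty$ and $\|g\|_{H^{1/2}}$. Part (a) below is the polynomial method of \cite{CGTV},
applied to a second moment.

\begin{lem}\label{lem:smooth}
\begin{enumerate}[(a)]
\item If $K\leq N^{1/20}$, then $\E Y_n(g_K)^2\lesssim K\|g_K\|_2^2$.
\item For each $\eps>0$ there are events $\Omega_n$ of probability tending to one such that
$\E[|Y_n(g)|;\Omega_n]\lesssim\|g\|_{(\eps)}$ for all $g$.
\item In the uniform and permutation models, $Y_n(f)$ converges in law to $Y(f)$ for smooth $f$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $h$ be a polynomial of degree at most $k$ with $|h|\leq1$ on $[-\lambda_1,\lambda_1]$. Expand
$\E Y_n(h)^2$ over pairs of closed walks. A pattern with $i$ vertices and $j\leq2k$ edges has
$i\leq j+2$, and it contributes a multiple of
\[
  \frac{n(n-1)\cdots(n-i+1)}{(N-1)(N-3)\cdots(N-2j+1)} .
\]
Thus $N^{-2}\E Y_n(h)^2=\Phi(1/N)$ for $N\geq4k$, where $\Phi(x)$ is a polynomial of degree at
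most $2k+2$ divided by $\prod_{j\leq2k}(1-(2j-1)x)$. On $[0,c/k^2]$ the denominator lies in
$[1/2,1]$. The numerator is bounded at the points $1/N$, whose gaps there are at most
$2dc^2/k^4$. For small $c$, Markov's inequality for polynomials shows first that the numerator
is bounded on the whole interval, and then that $|\Phi'''|\lesssim k^{12}$ on it.

For fixed $h$, the variable $Y_n(h)$ is a linear combination of counts of cyclically
non-backtracking walks \cite[Proposition~32]{DJPP}. Its moments are bounded, since a union of
such walks has at least as many edges as vertices. By (F1), $N^2\Phi(1/N)\to\E Y(h)^2$. Taylor's
theorem now gives $\E Y_n(h)^2=\E Y(h)^2+O(k^{12}/N)$ for $N\geq k^2/c$.

Take $k=\lfloor N^{1/15}\rfloor$. Since $\|g_K^{(j)}\|_\infty\leq(2K)^j\|g_K\|_\infty$, the
Taylor polynomial of $g_K$ of degree $k$ is within $O(N^{-2}\|g_K\|_\infty)$ of $g_K$ in
$C^1[-\lambda_1,\lambda_1]$. Part (a) follows from \eqref{eq:Ybound} and
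$\sigma^2(g_K)+\|g_K\|_\infty^2\lesssim K\|g_K\|_2^2$.

For (b), use (a) and $K^{1/2}\|g_K\|_2\lesssim K\|g_K\|_1$ when $K\leq N^{1/20}$. For larger $K$,
use $|Y_n(g_K)|\lesssim N^{\eps/40}K\|g_K\|_1$, which holds on an event given by (F3). For (c),
approximate $f$ by polynomials in $C^3$, and apply (b), (F1), \eqref{eq:Ybound} and the
polynomial case of \cite[Theorem~3.1]{Thesis}.
\end{proof}

\subsection{High frequencies}

\begin{prop}\label{prop:high}
Let $\Bb_0$ be a compact subset of the interior of $\Bb$. Fix $\eps>0$, and then a sufficiently
small $\delta>0$. There are events $\Omega_n$, whose probability given that the graph is simple
tends to one, with the following property. For all $g\in L^2$ supported in $\Bb_0$ and all
dyadic $K\in[N^{1/20},N^{1-\eps}]$,
\[
  \E[Y_n(g_K)^2;\Omega_n]\lesssim N^{3\delta}K\|g_K\|_2^2+N^{-1}\|g\|_2^2 .
\]
\end{prop}
\begin{proof}
Call a quantity negligible if it is $O(N^{-1}\|g\|_2)$. Split $g_K'=\psi_++\psi_-$ into positive
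and negative frequencies. The functions $\psi_\pm$ are entire, and
$|\psi_\pm(x\pm iy)|\lesssim K^2e^{-Ky/2}\|g\|_2$ for $y\geq0$. At a fixed positive distance
from $\Bb_0$, the ratio $|\psi_\pm(x\pm iy)|/\|g\|_2$ is smaller than every power of $N$,
uniformly in $y\geq-1/K$. Also $|L_M(z)|\lesssim N\log(N/|\Im z|)$ just below $\Bb$, since
$-\Im Q_M\gtrsim|\Im z|/n$. So when we move a contour of integration from $\Bb$ to a parallel
segment below, the vertical sides are negligible.

We regard $u$ as a function of $z$, which continues analytically across $\Bb$. Let $M_*$ and
$M_2$ be the smallest even integers above $N^\delta$ and $N^{1+\delta}/K$. By \eqref{eq:phase},
up to a negligible error,
\begin{equation}\label{eq:three}
  -\pi Y_n(g_K)=\Im\int_\Bb g_K'\Bigl(L_{M_2}+\sum_{M_*<M\leq M_2}\ell_M+(L_0-L_{M_*})\Bigr)dx .
\end{equation}
From now on $J$ denotes the $M\times M$ matrix of the pairing that is still to be exposed at time
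$M$. Then
\begin{equation}\label{eq:reverse}
  Q_M=Q_0+BWB^T,\qquad Q_0=(z-H)(I-P),\qquad W=J/\sqrt q-u/q .
\end{equation}
Given the graph, these $M/2$ edges are a uniform sample without replacement.

\step{1}{The first term has no high frequencies.}
We use a form of the Hautus observability test from control theory. Let $M=M_2$, $t=M/N$ and
$\tau=tN^{-\delta/10}$. Let $\Pi$ be a spectral projection of $Q_0$ for an interval of length at
most $2\tau$, at a real $z\in\Bb$. There are $O(n^2)$ such projections. By (F3) and (F4), with
high probability they all have diagonal entries at most $\tau(\log N)^C$.

The matrix $\Pi BB^T\Pi$ has mean $td\,\Pi$. It is a sum, over the sampled edges, of positive
semidefinite matrices of norm $O(\tau(\log N)^C)$. We apply the matrix Chernoff inequality for
sampling without replacement \cite[Theorem~2.2]{Tro}. It shows that
\[
  \tfrac12td\,\Pi\leq\Pi BB^T\Pi\leq2td\,\Pi
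\]
fails with probability at most $2n\exp(-ct\tau^{-1}(\log N)^{-C})$. We include these
inequalities, for all $\Pi$ and $K$, in $\Omega_n$.

Now let $\Pi$ correspond to $[-\tau,\tau]$, and let $G$ be the inverse of $Q_0$ on the range of
$I-\Pi$, extended by zero. Summing over intervals of length $\tau$ gives
\[
  \|G\|\leq\tau^{-1},\qquad\|GB\|\lesssim t^{1/2}\tau^{-1},\qquad
  \|B^TGB\|\lesssim t\tau^{-1}\log N .
\]
Let $\phi$ be a unit vector, and write $\|Q_M\phi\|=t\varrho$. The imaginary part of
$\phi^*Q_M\phi$ shows that $\|B^T\phi\|^2\lesssim t\varrho$. By \eqref{eq:reverse},
$(I-\Pi)\phi=GQ_M\phi-GBWB^T\phi$. Hence
\[
  \|(I-\Pi)\phi\|+t^{-1/2}\|B^T(I-\Pi)\phi\|\lesssim N^{\delta/5}(\varrho+\varrho^{1/2}).
\]
The same bound follows for $\|\Pi\phi\|\lesssim t^{-1/2}\|B^T\Pi\phi\|$. Therefore
$\varrho\gtrsim N^{-2\delta/5}$.

Since $Q_M$ is Lipschitz in $z$, it is invertible, with inverse of norm at most $K$, within
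distance $tN^{-\delta/2}\geq N^{\delta/2}/K$ of $\Bb$. Thus $L_{M_2}$ continues analytically to
this region on both sides of the axis, and it is $O(N^2)$ there. Move the contour up for
$\psi_+$ and down for $\psi_-$ by $N^{\delta/2}/K$. This gains a factor $\exp(-N^{\delta/2}/2)$,
so the first term in \eqref{eq:three} is negligible.

\step{2}{The middle term.}
Let $\Pp$ be a fixed nonconstant monomial in the entries of $S^\circ$ at uniformly random
distinct labels. Then $\E\Pp(x)\overline{\Pp(x')}$ is the value of a diagram. By
Proposition~\ref{prop:decor} and the Schur test, for $M\geq N^\delta$,
\begin{equation}\label{eq:schur}
  \E\Bigl|\int_\Bb g_K'\Pp\,dx\Bigr|^2\prec N^{\delta-1}\|g_K'\|_2^2 .
\end{equation}
With $\vartheta$ and $p$ as in Section~\ref{sec:decor}, Lemma~\ref{lem:algebra}(c) gives at every
step
\[
  \Im\ell_M=-\Im\sum_{1\leq j<p}\frac{\vartheta^j}j+\zeta_M,\qquad
  |\zeta_M|\lesssim(\nu+M^{-1})^p .
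\]
The sum is a polynomial in $S^\circ_{aa},S^\circ_{ab},S^\circ_{bb}$ with bounded coefficients and
no constant term. Monomials that miss $a$ or $b$ have coefficients $O(M^{-1})$.

Split each monomial as $(\Pp-\av\Pp)+\av\Pp$. The first parts are martingale differences, so by
\eqref{eq:schur} they contribute $\prec M_2N^{\delta-1}\|g_K'\|_2^2$ to the second moment. If
$\Pp$ involves both $a$ and $b$, then $\E\av{\Pp(x)}\overline{\av{\Pp(x')}}$ is a combination of
a diagram with four vertices and of smaller diagrams with coefficients $O(M^{-1})$. By
Proposition~\ref{prop:decor}, the bound \eqref{eq:schur} then holds for $\av\Pp$ with an extra
factor $M^{-1}$. For the other monomials, the coefficient supplies this factor. Since
$\sum_{M\leq M_2}M^{-1/2}\lesssim M_2^{1/2}$, Minkowski's inequality bounds the contribution of
the second parts by $M_2N^{\delta-1}\|g_K'\|_2^2$ as well.

We split the remainder in the same way. Lemma~\ref{lem:heavy} gives $\E\zeta_M^2\prec N^{-1}$
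and $\E|\zeta_M|\prec N^{-1}$. Also $\av{|\zeta_M|}\prec M^{-1}$ by \eqref{eq:basic}, so
$\E\av{\zeta_M}^2\prec(MN)^{-1}$. Thus $\E(\sum_M\zeta_M)^2\prec M_2/N$ at each $x$. In all, the
middle term in \eqref{eq:three} has second moment
\[
  \prec M_2N^{\delta-1}\|g_K'\|_2^2\lesssim N^{2\delta}K\|g_K\|_2^2 .
\]

\step{3}{The last term.}
Let $M=M_*$. We have $\det(Q_0+\tau BB^T)=\det Q_M\det(I+(u-\sqrt qJ+q\tau)R)$. Both $J$ and $R$
preserve the span of $\1$ and its orthogonal complement, and \eqref{eq:factor} holds for the
$M\times M$ matrices too. Differentiating at $\tau=0$, we obtain
\[
  e^{L_0-L_M}=\frac{n\sqrt q}M\,(z-\lambda_1)\,\frac{\sqrt q+u}{\sqrt q-u}\,\det(I-JS^\circ).
\]
The factors before the determinant have a logarithm that is analytic in a fixed neighborhood of
$\Bb$. Their contribution is negligible, as in Step~1, and so is that of the choice of branch.

We claim that $S^\circ$ is small on the segment $\Bb-i/K$. Let $F$ be the compression of
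$B^T(z-H)^{-1}B$ to $\1^\perp$. Multiplying \eqref{eq:reverse} by $B^T(z-H)^{-1}$ on the left and
by $Q_M^{-1}B$ on the right gives $(I+FW)qR=F$ on $\1^\perp$. For small $\delta$, with high
probability the balls of radius $c\log n$ around the $M/2$ sampled edges are trees that lie far
apart. By (F4), we then have $\|F-F_0\|\leq MN^{-c_0}$, where $F_0=(1/u-J/\sqrt q)^{-1}$ is the
value for disjoint infinite trees. We include this in $\Omega_n$. Since
$I+F_0W=(1/u-u/q)F_0$ has a bounded inverse, $R=u/(q-u^2)+O(MN^{-c_0})$ on $\1^\perp$. That is,
$\|S^\circ\|\leq N^{-c_0/2}$ if $\delta$ is small.

Let $k_0=\lceil6/c_0\rceil$, which does not depend on $\delta$. On $\Bb-i/K$,
\[
  \log\det(I-JS^\circ)=-\sum_{k\leq k_0}\frac1k\tr(JS^\circ)^k+O(N^{-2}).
\]
Move the contour to this segment and discard the error, which is negligible because
$\|g_K'(\cdot-i/K)\|_2\lesssim K\|g\|_2$. Then move the contour back for the polynomial. Number
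the last $M$ half-edges in the order in which they are exposed. This numbering is uniform given
the past, and it makes $J$ deterministic. The polynomial is thus a sum of $O(M^{k_0})$ monomials
to which \eqref{eq:schur} applies. Its contribution has second moment
$\prec N^{(2k_0+1)\delta-1}K^2\|g_K\|_2^2$. This bound is at most $K\|g_K\|_2^2$ once
$(2k_0+1)\delta\leq\eps$.
\end{proof}

\subsection{The limit theorems}
Suppose that $f$ is regular at the edges. We may assume that it has compact support. A smooth
partition of unity gives $f=f_{\rm edge}+f_{\rm bulk}+f_{\rm out}$, where
$\|f_{\rm edge}\|_{(2\eps')}<\infty$ for some $\eps'>0$, the support of $f_{\rm bulk}$ is a
compact subset of $(-2,2)$, and that of $f_{\rm out}$ is disjoint from $[-2,2]$. As $\eta\to0$,
we have $f_{\rm edge}*\varphi_\eta\to f_{\rm edge}$ in $\|\cdot\|_{(\eps')}$. By (F3), with high
probability $Y_n(g)=g(\lambda_1)$ for every $g$ that vanishes on a given neighborhood of
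$[-2,2]$.

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
Since $\sigma(f_{\rm edge})<\infty$, the quantities $\sigma(f)$ and $\sigma(f_{\rm bulk})$ are
finite or infinite together. If they are finite, then $f_{\rm bulk}*\varphi_\eta\to f_{\rm bulk}$
in $H^{1/2}$, and the derivatives converge in $L^1$. Proposition~\ref{prop:ac},
Lemma~\ref{lem:smooth}(b) and (F1) show that in both models, for every $c>0$,
\[
  \lim_{\eta\to0}\limsup_{n\to\infty}\P\bigl[|Y_n(f)-Y_n(f*\varphi_\eta)|>c\bigr]=0 .
\]
For fixed $\eta$, Lemma~\ref{lem:smooth}(c) applies to $f*\varphi_\eta$. By \eqref{eq:Ybound},
$Y(f*\varphi_\eta)\to Y(f)$ in $L^2$. This proves (i).

Now let $\sigma(f)=\infty$. The difference $Y_n(f)-Y_n(f_{\rm bulk})$ is bounded in probability,
and the values of $\sigma_n$ for the two functions differ by $O(1)$. By
Proposition~\ref{prop:ac}, $\P[|Y_n(f_{\rm bulk})-c_n|\leq C]\to0$ in the pairing model for every
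$C$, and (F1) transfers this to both models. The Gaussian limit passes to the uniform model by
(F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
We compare $Y_n(f*\varphi_{\eta_n})$ with $Y_n(f*\varphi_\eta)$ for a small fixed $\eta$. The
parts $f_{\rm edge}$ and $f_{\rm out}$ are handled as before. Let
$g=f_{\rm bulk}*(\varphi_{\eta_n}-\varphi_\eta)$. The Fourier transform of $\varphi$ decays
rapidly, so the sum of $n\|g_K\|_\infty$ over $K>N^{1-\eps/2}$ tends to zero. For the other $K$,
apply Lemma~\ref{lem:smooth}(a) and Proposition~\ref{prop:high}, the latter with $\eps/2$ and
with $30\delta<s-1/2$. Since $\|g_K\|_2\lesssim K^{-s}\|g\|_{H^s}$, we get
\[
  \sum_{K\leq N^{1-\eps/2}}\E[|Y_n(g_K)|;\Omega_n]\lesssim\|g\|_{H^s}.
\]
The right side tends to zero as $n\to\infty$ and then $\eta\to0$. The uniform model is the
pairing model conditioned to be simple, an event whose probability is bounded away from zero.
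We conclude as in the previous proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Let $\chi\in C_c^\infty(-2,2)$ equal one near the given compact set, and let
$\mu=\chi\cdot(\sum_i\delta_{\lambda_i}-n\rho)$. Choose a real $\psi\in C_c^\infty(\RR)$ with
$|\widehat\psi|\geq1$ on $[-1,1]$. Uniformly in $K\geq1$ and $x$, the functions
$\chi\,\psi(K(x-\cdot))$ have bounded variation and bounded $H^{1/2}$ norm. They vanish unless
$x$ lies in a fixed bounded set. By Plancherel's theorem and Proposition~\ref{prop:ac},
\[
  \E\int_{|\xi|\leq K}|\widehat\mu(\xi)|^2\,d\xi
  \leq2\pi K^2\int\E Y_n\bigl(\chi\,\psi(K(x-\cdot))\bigr)^2dx\lesssim K^2 .
\]
The same proposition gives $\E|\widehat\mu(\xi)|^2\lesssim1$ for bounded $\xi$. Hence
$\int\E|\widehat\mu(\alpha\xi)|^2\,d\alpha\lesssim1+|\xi|$, where the integral is over the range
of $\alpha$. Plancherel's theorem in $\beta$ now shows that for every $g\in H^{1/2}(\RR)$,
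\[
  \E Y_n(\chi g_{\alpha,\beta})^2
  \lesssim\iint|\widehat g(\xi)|^2\,\E|\widehat\mu(\alpha\xi)|^2\,d\xi\,d\alpha
  \lesssim\|g\|_{H^{1/2}}^2 .
\]
Apply this to $g=f-f*\varphi_\eta$. The theorem follows as before from (F1),
\eqref{eq:Ybound} and Lemma~\ref{lem:smooth}(c), used conditionally on $(\alpha,\beta)$.
\end{proof}

\begin{rmk}\label{rmk:counter}
Without the random change of variable, Theorem~\ref{thm:affine} is false even for continuous $f$.
Points have zero capacity for $H^{1/2}$. So given $n_j$, there is a smooth $g_j$ supported in
$[-1,1]$, with $0\leq g_j\leq2^{-j}$ and $\|g_j\|_{H^{1/2}}\leq2^{-j}/n_j$, that equals $2^{-j}$
at each of the finitely many possible eigenvalues in $[-1/2,1/2]$ for $n=n_j$. Choose $n_j\geq8^j$
increasing and so large that $|Y_{n_j}(g_1+\cdots+g_{j-1})|\leq\sqrt{n_j}$ with probability at
least $1-1/j$. Then $f=\sum g_j$ is continuous and lies in $H^{1/2}$, but
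$Y_{n_j}(f)\geq c2^{-j}n_j$ with high probability.
\end{rmk}

\end{document}
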